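\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hp}{\hat\pi}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\re}{\operatorname{Re}}

\title{\bf The Integrals of Motion for\\ the Deformed Virasoro Algebra:\\
A Short Proof of the Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feigin, Kojima, Shiraishi and Watanabe attached local and nonlocal integrals of
motion to the deformed Virasoro algebra. We give an elementary, self-contained
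proof that all these operators commute and are invariant under the Dynkin
automorphism. The first local integral $\I_1$ has simple spectrum for general
parameters, so only the commutators with $\I_1$ have to be computed.
\end{abstract}

\section{Introduction}

Our aim is to give a short proof of the main results of \cite{FKSW} on the
integrals of motion for the deformed Virasoro algebra.

We begin with the background. The KdV equation has infinitely many conservation
laws in involution, and Feigin and Frenkel \cite{FF} showed that they survive
quantization. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} obtained these
local integrals of motion, together with a nonlocal family, from the expansions
of a transfer matrix at infinity and at zero. Feigin, Kojima, Shiraishi and
Watanabe \cite{FKSW} found counterparts of both families for the deformed
Virasoro algebra of \cite{SKAO}. These are explicit multiple integrals
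$\I_n,\I_n^*$ of the generating current and $\G_n,\G_n^*$ of the screening
currents. The main results of \cite{FKSW} say that they are invariant under the
Dynkin automorphism $\eta$, and that
\begin{gather*}
[\I_m,\I_n]=[\I_m^*,\I_n^*]=0,\qquad
[\G_m,\G_n]=[\G_m^*,\G_n^*]=[\G_m,\G_n^*]=0,\\
[\I_m,\G_n]=[\I_m^*,\G_n]=[\I_m,\G_n^*]=[\I_m^*,\G_n^*]=0.
\end{gather*}

Two methods of proof are in use. The direct method \cite{FKSW,KS} reduces the
commutativity within each family to a theta function identity in a
Feigin--Odesskii algebra \cite{FO}, and treats the mixed commutators by
separate contour computations. According to \cite{JK1}, the original argument
for the nonlocal family contained mistakes, which were corrected in
\cite{FJM3}. The method was recently carried out for type $D_l$ in \cite{JK2}.
The second method \cite{FJM1} identifies the integrals with coefficients of
transfer matrices of quantum toroidal algebras, using the universal $R$-matrix
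and the shuffle algebra results of \cite{FT}. There too the commutativity
between local and nonlocal integrals needs a separate computation \cite{FJM2}.

We proceed differently. Every integral of motion preserves the
finite-dimensional graded pieces of the Fock space, and two matrices that
commute with a matrix of simple spectrum commute with each other. Hence three
facts suffice.
\begin{enumerate}
\item $\I_1$ has simple spectrum for general parameters. In a suitable limit it
is a triangular operator, quadratic in the oscillators.
\item $[\I_1,\I_n]=0$. This is the residue theorem on an elliptic curve.
\item $[\I_1,\G_n]=0$. This is one shift of a contour.
\end{enumerate}
The starred operators, and the remaining parameter regimes, follow by two
substitutions that fix $\I_1$. The $\eta$-invariance can be read off from the
normally ordered integrands. We need no $R$-matrix and no inductive theta
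identity, and we never multiply two of the higher integrals.

Some of the ingredients are known. Deducing commutativity from one operator
with simple spectrum is familiar from the theory of Macdonald polynomials
\cite[Chapter VI]{M}. The simplicity of the spectrum of $\I_1$ is stated in the
introduction of \cite{FJMM}. The contour shift in (3) is the one that
\cite[Section 4.5]{FKSW} presents as a preliminary example. The closest earlier
idea is a remark in the introduction of \cite{FJM1}: once the local and the
nonlocal family are each known to be commutative, their mutual commutativity can
be checked on the simplest coefficients. Our point is that (1)--(3), all proved
below, give the entire theorem, including the commutativity within each family.
They also give $[\G_m,\G_n^*]=0$ without the restriction $0<\re r<1$ of
\cite{FKSW}. Finally they give $[\I_m,\I_n^*]=0$, which is a conjecture in
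\cite{FKSW} and has since been known by other means (see \cite[Section 3]{FJMV}).
We do not discuss the conjectures of \cite{FKSW} on the singular value $s=2$.

Section 2 sets up the free fields and proves (1). Section 3 treats the local
integrals and Section 4 the nonlocal ones. Appendix A derives the normal
ordering rules, and Appendix B justifies the analytic continuation in the
parameters.

\section{The Deformed Virasoro Algebra}

Our parameters are $\log x\in\C\setminus\{0\}$ and $r,s,\hp\in\C$. We put
$x^a=e^{a\log x}$, $r^*=r-1$, and
\[
q_1=x^{2r},\qquad q_2=x^{-2r^*},\qquad q_3=x^{-2},\qquad p=x^{2s},
\qquad\text{so that } q_1q_2q_3=1 .
\]
The parameters are called \emph{generic} if $x^{i+jr+ks}\ne1$ for all nonzero
$(i,j,k)\in\Z^3$. This is no condition on $\hp$. The setting of \cite{FKSW} is
the special case $0<x<1$, $\hp=lr-kr^*$ with $l,k\in\Z$. We write
\begin{gather*}
[a]=\frac{x^a-x^{-a}}{x-x^{-1}},\qquad
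(t;q)_\infty=\prod_{l\ge0}(1-q^lt),\qquad
\theta_q(t)=(t;q)_\infty(q/t;q)_\infty,\\
[u]_r=x^{u^2/r-u}\,\theta_{x^{2r}}(x^{2u})\qquad(|x^{2r}|<1).
\end{gather*}
Then $\theta_q(qt)=\theta_q(1/t)=-t^{-1}\theta_q(t)$ and $[-u]_r=-[u]_r$.
Nonzero overall factors that depend only on $x,r,s$ do not affect our
statements, and we drop them from the integrals of motion. The sign $\oint$
includes the measure $dz/(2\pi\sqrt{-1}\,z)$ for each variable.

\subsection{Free Field Realization}

The oscillators $\beta^1_m,\beta^2_m$ $(m\in\Z\setminus\{0\})$ have the nonzero
commutators
\begin{equation}\label{beta}
[\beta^i_m,\beta^j_{-m}]=m\frac{[r^*m]}{[rm][sm]}\times
\begin{cases}[(s-1)m]&(i=j),\\
-[m]\,x^{sm\operatorname{sgn}(i-j)}&(i\ne j).\end{cases}
\end{equation}
They act on the Fock space $\F_{\hp}=\C[\beta^1_{-m},\beta^2_{-m}\mid m>0]$,
the modes with $m>0$ acting as derivations. Setting $\deg\beta^i_{-m}=m$ gives
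finite-dimensional graded pieces $\F_{\hp}^d$. Operators are understood through
their matrix elements in the monomial basis. The matrix elements of a normally
ordered product of the exponentials below are Laurent polynomials in its
arguments. Their coefficients are meromorphic in the parameters and regular at
generic points.

The Dynkin automorphism is the substitution
\[
\eta:\quad\beta^1_m\mapsto x^{-sm}\beta^2_m,\qquad
\beta^2_m\mapsto x^{sm}\beta^1_m,\qquad \hp\mapsto-\hp .
\]
It preserves \eqref{beta}, so it is conjugation by a linear isomorphism
$\F_{\hp}\to\F_{-\hp}$.

\subsection{The Currents}

Put $\lambda^i_m=(x^{rm}-x^{-rm})\beta^i_m/m$. The generating current of the
deformed Virasoro algebra is $T_1(z)=\Lambda_1(z)+\Lambda_2(z)$, where
\[
\Lambda_1(z)=x^{-\hp}\no{\exp\Bigl(\sum_{m\ne0}\lambda^1_mz^{-m}\Bigr)},\qquad
\Lambda_2(z)=x^{\hp}\no{\exp\Bigl(\sum_{m\ne0}\lambda^2_mz^{-m}\Bigr)}.
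\]
For $m>0$, \eqref{beta} reads
\begin{equation}\label{lambda}
\begin{gathered}
{}[\lambda^i_m,\lambda^j_{-m}]=-\frac{(1-q_1^m)(1-q_2^m)}{m}\,\Gamma^{ij}_m,\\
\Gamma_m^{11}=\Gamma_m^{22}=\frac{1-p^mq_3^m}{1-p^m},\qquad
\Gamma_m^{12}=\frac{1-q_3^m}{1-p^m},\qquad \Gamma_m^{21}=p^m\,\Gamma_m^{12}.
\end{gathered}
\end{equation}
The screening currents are
\begin{gather*}
F_1(z)=e^{Q}z^{(r^*+\hp)/r}f_1(z),\qquad
F_0(z)=e^{-Q}z^{(r^*-\hp)/r}f_0(z),\\
f_1(z)=\no{\exp\Bigl(\sum_{m\ne0}\frac{\beta^1_m-\beta^2_m}{m}z^{-m}\Bigr)},
\qquad f_0(z)=\eta(f_1(z)),
\end{gather*}
where $e^{\pm Q}:\F_{\hp}\to\F_{\hp\pm2r^*}$ is the identity on polynomials.
We have
\begin{equation}\label{eta}
\eta:\quad \Lambda_1(z)\longleftrightarrow\Lambda_2(x^sz),\qquad
f_1(z)\longleftrightarrow f_0(z).
\end{equation}

\subsection{Two Substitutions}\label{sec:subst}

Keeping $s$ and $\hp$ fixed, consider
\begin{align*}
\text{(A)}\quad& r\mapsto1-r,&&
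\beta^i_m\mapsto-\frac{[rm]}{[r^*m]}\beta^i_m;\\
\text{(B)}\quad& \log x\mapsto-\log x,&&
\beta^1_m\mapsto-\beta^2_m,\quad\beta^2_m\mapsto-\beta^1_m .
\end{align*}
In each case the new oscillators satisfy \eqref{beta} with the new parameters,
and $\eta$ is unchanged. Substitution (A) fixes $\Lambda_1$ and $\Lambda_2$,
exchanges $q_1$ and $q_2$, and turns $F_j$ into the second screening current
$E_j$ of \cite{FKSW}. Substitution (B) exchanges $\Lambda_1$ and $\Lambda_2$
and fixes $F_j$. Thus both fix the operator
\[
\I_1=\oint T_1(z).
\]
Consequently, \emph{if an operator commutes with $\I_1$ and is
$\eta$-invariant, the same holds for its images under \textup{(A)} and
\textup{(B)}}.

\subsection{The Spectrum of $\I_1$}

The operator $\I_1$ preserves each $\F_{\hp}^d$.

\begin{prop}\label{simple}
For each $d$, the operator $\I_1$ has simple spectrum on $\F^d_{\hp}$ for a
dense open set of parameters.
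\end{prop}

\begin{proof}
Put $\varepsilon^2=1-q_1$ and $\xi=x^{-\hp}$. Use the variables
$y^i_m=\lambda^i_{-m}/\varepsilon$ $(m>0)$ on the Fock space, and write
$\partial^i_m=\partial/\partial y^i_m$. By \eqref{lambda},
\[
\lambda^i_{-m}=\varepsilon y^i_m,\qquad
\lambda^i_m=-\varepsilon\,\frac{1+q_1+\dots+q_1^{m-1}}{m}\,(1-q_2^m)
\sum_{j}\Gamma^{ij}_m\partial^j_m .
\]
The constant term of $\no{\exp(\sum_m\lambda^i_mz^{-m})}$ is
$1+\sum_{m>0}\lambda^i_{-m}\lambda^i_m$ plus terms with at least three
oscillators. Hence $\I_1=\xi+\xi^{-1}+\varepsilon^2H$ on $\F^d_{\hp}$, where
the matrix $H$ is rational in $(\varepsilon,q_2,p,\xi)$ and regular at
$\varepsilon=p=0$. At $\varepsilon=p=0$ it equals
\[
-\sum_{m>0}(1-q_2^m)\Bigl(\xi\,y^1_m\partial^1_m+\xi^{-1}y^2_m\partial^2_m
+\xi(1-q_2^{-m})\,y^1_m\partial^2_m\Bigr).
\]
The last term raises the number of factors $y^1$ in a monomial, so this
operator is triangular. Its diagonal entry at
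$\prod_m(y^1_m)^{k_m}(y^2_m)^{l_m}$ is
\[
-\sum_{m>0}(1-q_2^m)(k_m\xi+l_m\xi^{-1}).
\]
This Laurent polynomial determines the monomial, because $k_m$ and $l_m$ are
its coefficients of $q_2^m\xi$ and $q_2^m\xi^{-1}$. So the discriminant of the
characteristic polynomial of $H$ is a nonzero rational function. Since
$q_1,q_2,p,\xi$ are local coordinates at every point of the parameter space,
the proposition follows.
\end{proof}

\begin{prop}\label{criterion}
Let $X,Y$ be degree-preserving operators whose matrix elements are meromorphic
on an open set of parameters. If $[\I_1,X]=[\I_1,Y]=0$ on this set, then
$[X,Y]=0$ on this set.
\end{prop}

\begin{proof}
Fix $d$. For a dense set of parameters, $X$ and $Y$ are regular and $\I_1$ has
simple spectrum on $\F^d_{\hp}$. There $X$ and $Y$ are both diagonal in an
eigenbasis of $\I_1$. Thus the meromorphic matrix $[X,Y]$ vanishes identically.
\end{proof}

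The conclusion holds at every point where $X$ and $Y$ are regular, whether or
not the spectrum of $\I_1$ is simple there. In particular it applies to
$\hp=lr-kr^*$.

\section{Local Integrals of Motion $\I_n$}

In this section $|x^s|<1$. For $0<x<1$ this means $\re s>0$.

\subsection{Definition and Main Results}

Let
\[
h(t)=\frac{\theta_p(t)\,\theta_p(q_1t)}{\theta_p(t/q_2)\,\theta_p(t/q_3)} .
\]
Up to a constant, $h(x^{2u})$ is the kernel $[u]_s[u+r]_s/([u+1]_s[u+r^*]_s)$
of \cite{FKSW}. Put $\rho_1=1$ and $\rho_2=|x^s|$.

\begin{df}\label{defI}
For $|q_2|<1$ and $|x^{s-2}|<1$, set
\begin{equation}\label{In}
\I_n=\sum_{i_1,\dots,i_n\in\{1,2\}}\ \oint_{|z_j|=\rho_{i_j}}\
\prod_{j<k}h(z_k/z_j)\;\Lambda_{i_1}(z_1)\cdots\Lambda_{i_n}(z_n),
\end{equation}
the integrand being regarded as a meromorphic function of $z_1,\dots,z_n$. For
other parameters $\I_n$ is defined by analytic continuation. The operator
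$\I_n^*$ is the image of $\I_n$ under (A).
\end{df}

For $0<x<1$ the two inequalities give the regime $\re r^*<0$, $\re s>2$ of
\cite{FKSW}. There $\I_n$ is written as the integral of
$\prod h(z_k/z_j)\,T_1(z_1)\cdots T_1(z_n)$ over a contour specified by the
position of the poles. We check in Section \ref{sec:normalI} that our circles
meet this specification, and that the continuation exists.

\begin{thm}\label{thmII}
For generic parameters and all $m,n\ge1$,
\[
[\I_m,\I_n]=[\I_m^*,\I_n^*]=[\I_m,\I_n^*]=0 .
\]
\end{thm}

\begin{thm}\label{thmIeta}
For generic parameters, $\eta(\I_n)=\I_n$ and $\eta(\I_n^*)=\I_n^*$.
\end{thm}

\subsection{The Normally Ordered Formula}\label{sec:normalI}

Write $\Lambda_i(z)\Lambda_j(w)=\phi_{ij}(w/z)\no{\Lambda_i(z)\Lambda_j(w)}$,
with $\phi_{ij}$ given by \eqref{LL}. Put $K_{ij}=h\,\phi_{ij}$ and
\[
\psi(t)=\frac{(t;p)_\infty(t/q_1;p)_\infty}{(q_2t;p)_\infty(q_3t;p)_\infty}.
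\]
Cancelling infinite products gives
\[
h(t)\phi_{21}(t)=\frac{(1-t)(1-q_1t)}{(1-t/q_2)(1-t/q_3)}\,\psi(pt)\psi(p/t).
\]
From this, \eqref{LL} and $q_1q_2q_3=1$ we obtain
\begin{equation}\label{K}
\begin{gathered}
K_{11}(t)=K_{22}(t)=
q_2\,\frac{(1-t)(1-1/t)}{(1-q_2t)(1-q_2/t)}\,\psi(pt)\psi(p/t),\\
K_{12}(t)=\psi(t)\psi(p/t),\qquad K_{21}(t)=\psi(pt)\psi(1/t).
\end{gathered}
\end{equation}
In particular $K_{ij}(t)=K_{ji}(1/t)$. The integrand of \eqref{In} is therefore
\begin{equation}\label{S}
S_{\mathbf i}(z)=\prod_{j<k}K_{i_ji_k}(z_k/z_j)
\no{\Lambda_{i_1}(z_1)\cdots\Lambda_{i_n}(z_n)},
\end{equation}
which is invariant under permutations of the pairs $(i_j,z_j)$.

By \eqref{K}, every pole of \eqref{S} has the form $z_j=(q_ap^l)^{\pm1}z_k$
with $a\in\{2,3\}$ and $l\ge0$; when $i_j=i_k$ and $a=3$, only $l\ge1$ occurs.
Under the inequalities of Definition \ref{defI}, each pole with exponent $+1$
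lies inside the circle of $z_j$, and each pole with exponent $-1$ lies outside.
This is the prescription of \cite{FKSW}.

Now put $z_j=y_j$ if $i_j=1$ and $z_j=x^sy_j$ if $i_j=2$, so that $|y_j|=1$.
With $t=y_k/y_j$, the factor of the pair $(j,k)$ in \eqref{S} becomes
\begin{equation}\label{pair}
K_{11}(t)\quad\text{if }i_j=i_k,\qquad
\psi(x^st)\psi(x^s/t)\quad\text{if }i_j\ne i_k .
\end{equation}
The denominators are products of factors $(ct^{\pm1};p)_\infty$ with
$c\in\{q_2,\,pq_3,\,x^sq_2,\,x^sq_3\}$. By Lemma \ref{cont}, $\I_n$ extends
meromorphically to the connected domain $|x^s|<1$ and is regular at generic
points. It preserves the degree, because the scalar factor in \eqref{S} depends
only on ratios of the variables.

\begin{ex}
With $t=y_2/y_1$ and both variables on the unit circle,
\begin{align*}
\I_2={}&\oint K_{11}(t)\bigl(\no{\Lambda_1(y_1)\Lambda_1(y_2)}
+\no{\Lambda_2(x^sy_1)\Lambda_2(x^sy_2)}\bigr)\\
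&+2\oint\psi(x^st)\psi(x^s/t)\no{\Lambda_1(y_1)\Lambda_2(x^sy_2)}.
\end{align*}
\end{ex}

\subsection{Proof of $[\I_1,\I_n]=0$}

The following lemma is the simplest case of the identities of Ruijsenaars
\cite{R} that underlie the direct method. It is the only case we need.

\begin{lem}\label{residue}
The function $g=1/h$ satisfies
\[
\sum_{k=0}^n\prod_{j\ne k}g(z_j/z_k)=\sum_{k=0}^n\prod_{j\ne k}g(z_k/z_j).
\]
\end{lem}

\begin{proof}
We may take the parameters generic and the $z_j$ in general position. From
$q_1q_2q_3=1$ we get $g(pt)=g(t)$ and $g(t/q_1)=g(1/t)$. So
$\prod_{j=0}^ng(z_j/y)\,dy/y$ is a differential on $\C^\times/p^{\Z}$, with
simple poles at $y=z_k$ and $y=q_1z_k$ and no others. Its residues there are
$\kappa\prod_{j\ne k}g(z_j/z_k)$ and $-\kappa\prod_{j\ne k}g(z_k/z_j)$, where
$\kappa=\lim_{t\to1}(1-t)g(t)\ne0$. The residues sum to zero.
\end{proof}

\begin{prop}\label{I1In}
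We have $[\I_1,\I_n]=0$.
\end{prop}

\begin{proof}
By analytic continuation we may assume $|q_1|,|q_2|,|x^{s-2}|<1$. Then
$|x^sq_a|<1$ for $a=1,2,3$, and \eqref{LL} shows that the power series
$\phi_{ij}(t)$ converges in a neighbourhood of $|t|\le\rho_j/\rho_i$. Hence in
$\I_1\I_n$ and in $\I_n\I_1$ the extra current $\Lambda_{i_0}(z_0)$ can be
integrated over $|z_0|=\rho_{i_0}$.

For a function $\varphi(z_0,\dots,z_n)$ write
\[
\langle\varphi\rangle=\sum_{i_0,\dots,i_n}\oint_{|z_j|=\rho_{i_j}}
\varphi(z)\,S_{\mathbf i}(z),
\]
where $S_{\mathbf i}$ is \eqref{S} in $n+1$ variables. Since
$\phi_{ij}=g\,K_{ij}$, we have
\[
\I_1\I_n=\Bigl\langle\prod_{j=1}^ng(z_j/z_0)\Bigr\rangle,\qquad
\I_n\I_1=\Bigl\langle\prod_{j=1}^ng(z_0/z_j)\Bigr\rangle,
\]
and all integrands are regular on their contours. By the symmetry of
$S_{\mathbf i}$, the value $\langle\varphi\rangle$ does not change when the
variables of $\varphi$ are permuted. Exchange $z_0$ with $z_k$ and sum over
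$k=0,\dots,n$. Lemma \ref{residue} then gives $(n+1)\I_1\I_n=(n+1)\I_n\I_1$.
\end{proof}

\subsection{Proof of Theorems \ref{thmII} and \ref{thmIeta}}

In the variables $y_j$, the map $\eta$ exchanges $\Lambda_1(y_j)$ and
$\Lambda_2(x^sy_j)$, by \eqref{eta}. The factors \eqref{pair} do not change when
all the indices $1$ and $2$ are exchanged. So $\eta$ permutes the terms of
\eqref{In}, and $\eta(\I_n)=\I_n$. By Section \ref{sec:subst}, also
$\eta(\I_n^*)=\I_n^*$.

By Proposition \ref{I1In} and Section \ref{sec:subst}, all $\I_n$ and $\I_n^*$
commute with $\I_1$. By Proposition \ref{criterion} they commute with each
other.\qed

\section{Nonlocal Integrals of Motion $\G_n$}

In this section we write
\[
q=q_1,\qquad z_j=x^{2u_j},\qquad w_j=x^{2v_j},\qquad
U=\sum_{j=1}^n(u_j-v_j),\qquad Z=x^{2U}=\prod_{j=1}^n\frac{z_j}{w_j}.
\]

\subsection{Definition and Main Results}

For $\alpha\in\C$ let
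\[
\vartheta_{\alpha,r}(U)=[U-\hp+\alpha]_r[U-\alpha]_r+[U-\hp-\alpha]_r[U+\alpha]_r .
\]

\begin{df}\label{defG}
For $|q|<1$, $|x^s|<1$ and $|x^{2-s}|<1$, set
\begin{equation}\label{Gn}
\begin{split}
\G_n={}&\oint_{|z_j|=|w_j|=1}F_1(z_1)\cdots F_1(z_n)\,F_0(w_1)\cdots F_0(w_n)\\
&\times\frac{\prod_{i<j}[u_i-u_j]_r[u_j-u_i-1]_r[v_i-v_j]_r[v_j-v_i-1]_r}
{\prod_{i,j}[u_i-v_j+\frac s2]_r[v_j-u_i+\frac s2-1]_r}\,\vartheta_{\alpha,r}(U).
\end{split}
\end{equation}
On the rest of the domain $|q|<1$, $\G_n$ is defined by analytic continuation.
For $|q|>1$ it is defined as the image of this operator under (B). The operator
$\G_n^*$ is the image of $\G_n$ under (A); it is defined for $|q_2|\ne1$.
\end{df}

Substitution (B) replaces $u_j,v_j$ by $-u_j,-v_j$ and $[a]_r$ by $[-a]_{-r}$.
Hence for $0<x<1$ we recover the four integrands of \cite{FKSW}, those for
$\re r>0$, $\re r<0$, $\re r^*<0$ and $\re r^*>0$. The contours are compared
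at the end of Section \ref{sec:normalG}.

In the following theorems the parameters are generic and $m,n\ge1$. We assume
$|q_1|\ne1$ where $\G$ occurs, $|q_2|\ne1$ where $\G^*$ occurs, and $|x^s|<1$
where $\I$ or $\I^*$ occurs. For $0<x<1$ these conditions are $\re r\ne0$,
$\re r^*\ne0$ and $\re s>0$. The two operators in a commutator may carry
different values of $\alpha$.

\begin{thm}\label{thmGG}
$[\G_m,\G_n]=[\G_m^*,\G_n^*]=[\G_m,\G_n^*]=0$.
\end{thm}

\begin{thm}\label{thmIG}
$[\I_m,\G_n]=[\I_m^*,\G_n]=[\I_m,\G_n^*]=[\I_m^*,\G_n^*]=0$.
\end{thm}

\begin{thm}\label{thmGeta}
$\eta(\G_n)=\G_n$ and $\eta(\G_n^*)=\G_n^*$.
\end{thm}

\subsection{The Normally Ordered Formula}\label{sec:normalG}

Let $|q|<1$ and abbreviate $(t)=(t;q)_\infty$. The function
\begin{align*}
\Theta(Z)&=x^{2U(\hp-U)/r}\,\vartheta_{\alpha,r}(U)\\
&=Z^{-1}\sum_{\pm}x^{((\hp\mp\alpha)^2+\alpha^2)/r+\hp}\,
\theta_q(x^{-2\hp\pm2\alpha}Z)\,\theta_q(x^{\mp2\alpha}Z)
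\end{align*}
is holomorphic in $Z\in\C^\times$ and in the parameters. It satisfies
\begin{equation}\label{Theta}
\Theta(qZ)=x^{2\hp}q^{-1}Z^{-2}\,\Theta(Z),\qquad
\Theta(Z)\big|_{\hp\to-\hp}=\Theta(1/Z).
\end{equation}
The first relation follows from the second expression for $\Theta$, and the
second from the first expression and $[-u]_r=-[u]_r$.

\begin{prop}\label{normalG}
Up to a nonzero factor depending only on $x,r,s,n$, the integrand of
\eqref{Gn} is $C(z,w)N(z,w)$, where
\begin{gather*}
C(z,w)=\Theta(Z)\,
\frac{\prod_{i\ne j}(z_i/z_j)(x^2z_i/z_j)(w_i/w_j)(x^2w_i/w_j)}
{\prod_{i,j}(x^sz_i/w_j)(x^{2-s}z_i/w_j)(x^sw_j/z_i)(x^{2-s}w_j/z_i)},\\
N(z,w)=\no{\prod_{j=1}^nf_1(z_j)f_0(w_j)}.
\end{gather*}
\end{prop}

\begin{proof}
Move the operators $e^{\pm Q}$ to the left, where they cancel. This leaves
$\prod_jz_j^{(r^*+\hp)/r}w_j^{(r^*-\hp)/r}$ together with one factor for each
pair of currents: $z_i^{2r^*/r}$ for $(z_i,z_j)$ with $i<j$, $w_i^{2r^*/r}$ for
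$(w_i,w_j)$ with $i<j$, and $z_i^{-2r^*/r}$ for $(z_i,w_j)$. Multiply the factor
of each pair by its contraction \eqref{ff} and by its two theta functions in
\eqref{Gn}. Up to constants, the pair $(z_i,z_j)$ contributes
\[
x^{2(u_i-u_j)^2/r}(z_iz_j)^{r^*/r}\cdot(t)(1/t)(x^2t)(x^2/t),\qquad t=z_j/z_i,
\]
and similarly for $(w_i,w_j)$. The pair $(z_i,w_j)$ contributes
\[
\frac{x^{-2(u_i-v_j)^2/r}(z_iw_j)^{-r^*/r}}{(x^st)(x^{2-s}t)(x^s/t)(x^{2-s}/t)},
\qquad t=w_j/z_i .
\]
The power $r^*/r$ of each variable occurs $1+(n-1)-n=0$ times. Moreover
\[
\sum_{i<j}(u_i-u_j)^2+\sum_{i<j}(v_i-v_j)^2-\sum_{i,j}(u_i-v_j)^2=-U^2 .
\]
So the remaining powers multiply to $x^{2U(\hp-U)/r}$, which turns
$\vartheta_{\alpha,r}(U)$ into $\Theta(Z)$.
\end{proof}

Thus the integrand is single-valued, and $\G_n$ preserves the degree. By Lemma
\ref{cont}, $\G_n$ extends meromorphically to the connected domain $|q|<1$ and
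is regular at generic points.

\begin{ex}
\[
\G_1=\oint_{|z|=|w|=1}\frac{\Theta(z/w)\no{f_1(z)f_0(w)}}
{(x^sz/w)(x^{2-s}z/w)(x^sw/z)(x^{2-s}w/z)} .
\]
\end{ex}

\begin{rem}
The unit circle has the poles $z_i=x^sq^lw_j$ and $z_i=x^{2-s}q^lw_j$ $(l\ge0)$
inside and all other poles outside. This is the contour of \cite{FKSW} for
$\re r>0$ and, after (A), for $\re r^*<0$. In the other two regimes the lists
of poles printed there contain a sign misprint. For $\re r<0$ they name
$z_i/w_j=x^{s-2lr},x^{2-s-2lr}$, which are not poles when $l\ge1$. By (B), the
poles accumulating at $0$ are $z_i/w_j=x^{-s-2lr},x^{s-2-2lr}$. Our definition
keeps these inside and their reciprocals outside, which is also the convention
of \cite[Section 3.4]{FJM1}. The case $\re r^*>0$ is the same after (A).
\end{rem}

\subsection{Proof of $\eta(\G_n)=\G_n$}

By \eqref{eta} and \eqref{Theta},
\begin{equation}\label{etaCN}
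\eta\bigl(C(z,w)N(z,w)\bigr)=C(w,z)N(w,z).
\end{equation}
The unit torus is symmetric in $z$ and $w$, so $\eta(\G_n)=\G_n$. Analytic
continuation and Section \ref{sec:subst} give Theorem \ref{thmGeta} in all
regimes.\qed

\subsection{Proof of $[\I_1,\G_n]=0$}

\begin{prop}\label{I1Gn}
For $|q|<1$ we have $[\I_1,\G_n]=0$.
\end{prop}

\begin{proof}
By analytic continuation we may assume
\begin{equation}\label{regime}
|x^2|<|x^s|<|q|<1 .
\end{equation}
By \eqref{Lf} and its image under $\eta$, we have
$\Lambda_a(\zeta)N=R_a(\zeta)\no{\Lambda_a(\zeta)N}$ for large $|\zeta|$, where
\begin{align*}
R_1(\zeta)&=\prod_{j=1}^n\frac{1-x^{r-2}z_j/\zeta}{1-x^{-r}z_j/\zeta}\cdot
\frac{1-x^{2-r-s}w_j/\zeta}{1-x^{r-s}w_j/\zeta},\\
R_2(\zeta)&=\prod_{j=1}^n\frac{1-x^{2-r}z_j/\zeta}{1-x^{r}z_j/\zeta}\cdot
\frac{1-x^{r+s-2}w_j/\zeta}{1-x^{s-r}w_j/\zeta}.
\end{align*}
For small $|\zeta|$ the same expression gives $N\Lambda_a(\zeta)$. Indeed,
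reversing the order multiplies the contractions with $f_1$ and $f_0$ by
mutually inverse constants $x^{\pm2r^*}$, and $N$ contains $n$ of each. Hence
$[\I_1,CN]$ is the sum over $a=1,2$ of the residues of
$C\,R_a(\zeta)\no{\Lambda_a(\zeta)N}d\zeta/\zeta$ in $\C^\times$.

The two residues attached to $z_1$, at $\zeta=x^{-r}z_1$ and $\zeta=x^rz_1$, are
\begin{align*}
A&=C\,(1-qx^{-2})\prod_{i\ge2}\frac{1-qx^{-2}z_i/z_1}{1-z_i/z_1}
\prod_{j}\frac{1-x^{2-s}w_j/z_1}{1-qx^{-s}w_j/z_1}
\no{\Lambda_1(x^{-r}z_1)N},\\
B&=C\,(1-q^{-1}x^2)\prod_{i\ge2}\frac{1-q^{-1}x^2z_i/z_1}{1-z_i/z_1}
\prod_{j}\frac{1-x^{s-2}w_j/z_1}{1-q^{-1}x^{s}w_j/z_1}
\no{\Lambda_2(x^{r}z_1)N}.
\end{align*}
We claim that, as functions of $z_1$,
\begin{equation}\label{shift}
A(qz_1)=-B(z_1).
\end{equation}
Comparing the exponents gives
$\no{\Lambda_1(x^rz_1)f_1(qz_1)}=x^{-2\hp}\no{\Lambda_2(x^rz_1)f_1(z_1)}$.
Using $(qt)=(t)/(1-t)$ and \eqref{Theta}, we find that the scalar parts of
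$A(qz_1)$ and $B(z_1)$ differ by the following factors:
\[
\begin{array}{ll}
\text{from each } t=z_1/z_i\ (i\ge2):&
\dfrac{(1-1/t)(1-x^{-2}/t)}{(1-t)(1-x^2t)}=x^{-2}t^{-2},\\[3mm]
\text{from each } t=z_1/w_j:&
\dfrac{(1-x^st)(1-x^{2-s}t)}{(1-x^{-s}/t)(1-x^{s-2}/t)}=x^2t^2,\\[3mm]
\text{from }\Theta\text{ and the constants}:&
x^{2\hp}q^{-1}Z^{-2}\cdot(-qx^{-2}).
\end{array}
\]
The first two lines multiply to $x^2Z^2$. Together with the third line and the
factor $x^{-2\hp}$, the total is $-1$. This proves \eqref{shift}.

In $A$, the denominators $1-z_i/z_1$ cancel against zeros of $C$, and the
numerators $1-x^{2-s}w_j/z_1$ cancel poles of $C$. So the poles of $A$ in $z_1$
lie among
\[
z_1/w_j=x^sq^l,\quad x^{2-s}q^{l+1},\quad x^{-s}q^{1-l},\quad x^{s-2}q^{-l}
\qquad(l\ge0).
\]
By \eqref{regime}, the first two series have modulus less than $|q|$ and the
last two have modulus greater than $1$. With the other variables on the unit
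circle, $A$ is therefore holomorphic on $|q|\le|z_1|\le1$, and
\[
\oint_{|z_1|=1}A=\oint_{|z_1|=|q|}A=-\oint_{|z_1|=1}B .
\]
So the residues attached to $z_1$ contribute nothing to $[\I_1,\G_n]$. By
symmetry the same holds for every $z_k$. By \eqref{eta} and \eqref{etaCN}, the
residues attached to $w_k$ are obtained from those attached to $z_k$ by
applying $\eta$ and exchanging $z$ with $w$. They contribute nothing either.
\end{proof}

\subsection{Proof of Theorems \ref{thmGG} and \ref{thmIG}}

By Proposition \ref{I1Gn} and Section \ref{sec:subst}, the operators $\G_n$ and
$\G_n^*$ commute with $\I_1$ in all regimes and for every $\alpha$. So do
$\I_n$ and $\I_n^*$. Apply Proposition \ref{criterion} to any two of these
operators, on the open set where both are defined.\qed

\appendix

\section{Normal Ordering}

We use
\[
\no{e^{\sum X_mz^{-m}}}\no{e^{\sum Y_mw^{-m}}}
=\exp\Bigl(\sum_{m>0}[X_m,Y_{-m}]\,t^m\Bigr)
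\no{e^{\sum X_mz^{-m}+\sum Y_mw^{-m}}},\qquad t=w/z,
\]
and $(t;q)_\infty=\exp\bigl(-\sum_{m>0}t^m/(m(1-q^m))\bigr)$.

We have $\prod_{a=1}^3(1-q_a^m)=\sum_{a=1}^3(q_a^{-m}-q_a^m)$ and
$\Gamma^{ii}_m=1+\Gamma^{21}_m$. So for $|p|<1$, \eqref{lambda} gives
\begin{equation}\label{LL}
\begin{gathered}
\phi_{21}(t)=\prod_{a=1}^3\frac{(pt/q_a;p)_\infty}{(pq_at;p)_\infty},\qquad
\phi_{12}(t)=\phi_{21}(t/p),\\
\phi_{11}(t)=\phi_{22}(t)=\frac{(1-t)(1-t/q_3)}{(1-q_1t)(1-q_2t)}\,\phi_{21}(t).
\end{gathered}
\end{equation}

Put $b_m=\beta^1_m-\beta^2_m$ and $\gamma_m=m[r^*m]/[rm]$. From \eqref{beta},
\begin{gather*}
[\beta^1_m,b_{-m}]=-[b_m,\beta^2_{-m}]=\gamma_mx^{-m},\qquad
[b_m,\beta^1_{-m}]=-[\beta^2_m,b_{-m}]=\gamma_mx^{m},\\
[b_m,b_{-m}]=\gamma_m(x^m+x^{-m}),\qquad
[b_m,\eta(b_{-m})]=-\gamma_m(x^{(s-1)m}+x^{(1-s)m}).
\end{gather*}
This gives the following contractions, where $t$ is the argument of the right
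current divided by that of the left one:
\begin{equation}\label{Lf}
\Lambda_1f_1,\ \ f_1\Lambda_2:\quad\frac{1-x^{r-2}t}{1-x^{-r}t},\qquad\qquad
\Lambda_2f_1,\ \ f_1\Lambda_1:\quad\frac{1-x^{2-r}t}{1-x^{r}t}.
\end{equation}
For $q=q_1$ with $|q|<1$, it also gives
\begin{equation}\label{ff}
f_1f_1,\ \ f_0f_0:\quad(1-t)\frac{(x^2t;q)_\infty}{(qx^{-2}t;q)_\infty},
\qquad\quad
f_1f_0:\quad\frac{(qx^{s-2}t;q)_\infty(qx^{-s}t;q)_\infty}
{(x^st;q)_\infty(x^{2-s}t;q)_\infty}.
\end{equation}

\section{Analytic Continuation}

In \cite{FKSW} the analytic continuation is part of the definition. We prove
that it exists, by a standard partial fraction reduction.

\begin{lem}\label{cont}
Let $q,a_1,\dots,a_L$ be holomorphic functions on a connected complex manifold
$\Omega$, with $|q|<1$. Assume that
$\Omega_0=\{|a_1|,\dots,|a_L|<1\}\subset\Omega$ is nonempty. Let $f$ be
holomorphic on $(\C^\times)^n\times\Omega$, and let $i_\nu\ne j_\nu$ for each
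$\nu$. Then the function
\[
J=\oint_{|z_1|=\dots=|z_n|=1}
\frac{f}{\prod_{\nu=1}^L(a_\nu z_{i_\nu}/z_{j_\nu};q)_\infty}
\]
on $\Omega_0$ extends meromorphically to $\Omega$. The extension is holomorphic
at every point where no nonempty product of factors $q^la_\nu$ $(l\ge0)$
equals $1$.
\end{lem}

\begin{proof}
It suffices to continue $J$ to each connected, relatively compact open set
$\Omega'\subset\Omega$ that meets $\Omega_0$. Choose $M>1$ with $|a_\nu|<M$ on
$\Omega'$. For large $l$, the factors $1-q^la_\nu z_{i_\nu}/z_{j_\nu}$ have no
zeros on the region $1\le|z_i|\le M^n$. Absorb them into $f$, which remains
holomorphic on this region. What is left is a finite product of denominators
$1-y_e$ with $y_e=b_ez_i/z_j$, where $|b_e|<M$ on $\Omega'$ and $|b_e|<1$ on
$\Omega_0$. Draw an arrow $i\to j$ for each of them. We use induction on the
number of arrows.

Suppose that some arrows $e_1,\dots,e_k$ form an oriented cycle. Then
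$b=y_{e_1}\cdots y_{e_k}=b_{e_1}\cdots b_{e_k}$ is independent of $z$, and
$|b|<1$ on $\Omega_0$. The identity
\[
1-b=\sum_{\mu=1}^ky_{e_1}\cdots y_{e_{\mu-1}}(1-y_{e_\mu})
\]
expresses $(1-b)J$ as a sum of integrals with fewer arrows.

If there is no oriented cycle, number the variables so that every arrow
$i\to j$ has $i<j$. Move the contour through the tori $|z_i|=M^{\tau i}$,
$0\le\tau\le1$. On $\Omega_0\cap\Omega'$ we have $|y_e|<1$ throughout, so the
integral is unchanged. On the final torus $|y_e|\le|b_e|/M<1$ everywhere on
$\Omega'$, so the integral is holomorphic there.
\end{proof}

We apply the lemma to each matrix element, one Laurent monomial of the normally
ordered product at a time. In both applications every nonempty product of the
$q^la_\nu$ has the form $x^{i+jr+ks}$ with $i,j,k\in\Z$. Its modulus is less
than $1$ on $\Omega_0$, so $(i,j,k)\ne0$. Hence $\I_n$ and $\G_n$ are regular
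at all generic parameters, for every value of $\hp$.

\end{document}
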